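\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem*}{Problem}
\newtheorem{question}{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\nul}{null}

\title{On Quantum Invariants of Ribbon Links}
\author{Claude}
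\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisermann proves that the Jones polynomial of an $n$-component ribbon link is divisible by that of the $n$-component unlink, and asks whether the same holds for the $\fsl_N$ polynomials and the HOMFLYPT polynomial. We first show that it does not: a single ribbon link with four components is a counterexample for every $N\geq 3$. We then settle the question for all simple Lie algebras and all nontrivial irreducible representations, and show that the Jones polynomial is the only one of these quantum invariants with Eisermann's property. For each of the others, there is a zero of the quantum dimension at which ribbon links with arbitrarily many components have bounded order of vanishing.
\end{abstract}

\maketitle

\section{Introduction}
What does a polynomial invariant know about a link being ribbon? For the Alexander polynomial the answer is classical. It factors as $f(t)f(t^{-1})$ for a ribbon knot \cite{FM66}, and it vanishes for a ribbon link with at least two components. For the Jones polynomial and the other quantum invariants much less is known, and many of the results concern \textit{symmetric unions}, the ribbon knots introduced in \cite{KT57} and \cite{La00}. Tanaka \cite{Ta15} gives a formula for the Jones polynomial of a symmetric union with one twist region, and suggests a way to use the amphichiral ones to find a knot with trivial Jones polynomial. K\"ose \cite{Ko21} closes this route by showing that these amphichiral knots are all of the form $J\#-J$. Such arguments need a diagram with a mirror symmetry, and Boileau, Kitano and Nozaki \cite{BKN26} have recently found a ribbon knot that is not a symmetric union.

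There is, however, one restriction on the Jones polynomial that holds for all ribbon links. Let $O^n$ denote the $n$-component unlink.

\begin{theorem}[\cite{Ei09}]\label{ThmEis}
The Jones polynomial of an $n$-component ribbon link is divisible by the Jones polynomial of $O^n$.
\end{theorem}

Theorem \ref{ThmEis} is used in the construction of the refined Jones polynomial of symmetric unions \cite{EL11} and in lower bounds for ribbon numbers \cite{FMZ24}, and it has been compared with the classical slice obstructions in \cite{PSYG25}. Carrega and Martelli \cite{CM17} extend it to connected sums of copies of $S^2\times S^1$. Suzuki \cite{Su10} proves divisibility results of another kind for ribbon links colored by Habiro's cyclotomic basis. All of this takes place in $\fsl_2$, and it is natural to expect a general theorem behind it.

To state the expectation, let $P$ be the HOMFLYPT polynomial, normalized by $P(O)=1$ and $\ell P(L_+)-\ell^{-1}P(L_-)=(q-q^{-1})P(L_0)$. It takes values in
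\[
\Z[q^{\pm1},\ell^{\pm1},U],\qquad U=\frac{\ell-\ell^{-1}}{q-q^{-1}},
\]
and $P(O^n)=U^{n-1}$. Following \cite{Ei09}, the \textit{nullity} $\nul P(L)$ is the exponent of the largest power of $U$ that divides $P(L)$ in this ring. Setting $\ell=1$ gives the Alexander polynomial, so $\nul P(L)\geq 1$ for every ribbon link with at least two components. Setting $\ell=q^N$ gives the $\fsl_N$ polynomial $V_N$, and $V_2$ is the Jones polynomial.

\begin{problem*}[{Eisermann \cite[Section 7]{Ei09}}]
Does Theorem \ref{ThmEis} extend to the HOMFLYPT polynomial, or at least to $V_N$ for $N$ prime?
\end{problem*}

We answer both parts in the negative. The counterexamples are ribbon links whose first nontrivial finite type invariant is a wheel. For the link with four components, divisibility of $V_N$ forces $N^2$ to divide $24$. This allows $N=2$ and nothing larger.

\begin{mainthm}\label{ThmA}
\leavevmode
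\begin{enumerate}[i.]
\item There is a $4$-component ribbon link $L$ such that $V_N(L)$ is not divisible by $V_N(O^4)$ for any $N\geq 3$.
\item For $n=3$ and for every even $n\geq 4$ there is an $n$-component ribbon link $L$ with $\nul P(L)=1$. Hence, $P(O^n)$ divides $P(L)$ for all $n$-component ribbon links $L$ if and only if $n\leq 2$.
\end{enumerate}
\end{mainthm}

Theorem \ref{ThmA} leaves open the possibility that the vector representation of $\fsl_N$ is simply the wrong generalization. One could try instead the colored Jones polynomials, the spin representations, or the exceptional Lie algebras. So let $\g$ be a simple complex Lie algebra and $V$ an irreducible representation of $\g$. Let $J_V(L)$ be the Reshetikhin--Turaev invariant \cite{RT90} of the $0$-framed link $L$ with all components colored by $V$, so that $J_V(O^n)=(\dim_qV)^n$. Our main theorem says that Eisermann's property characterizes the Jones polynomial.

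\begin{mainthm}\label{ThmB}
Let $\g$ be a simple complex Lie algebra and $V$ a nontrivial irreducible representation. Then $J_V(O^n)$ divides $J_V(L)$ for every $n$ and every $n$-component ribbon link $L$ if and only if $\g=\fsl_2$ and $\dim V=2$.
\end{mainthm}

In fact the failure is as strong as it can be. Theorem \ref{ThmEis} says that at $q=i$ the order of vanishing of the Jones polynomial grows by one with each component. For every other invariant we find a zero of $\dim_qV$ at which the order need not grow at all. For a root $\alpha$ of $\g$ let $d_\alpha\in\{1,2,3\}$ be its squared length divided by that of a short root.

\begin{mainthm}\label{ThmC}
Suppose that $\dim_qV$ has a simple zero at $q=\zeta$, and that $\zeta^{4d_\alpha}\neq1$ for every root $\alpha$. Then there is a constant $C$ such that, for every $n$, some $n$-component ribbon link $L$ has $J_V(L)$ vanishing at $\zeta$ to order at most $C$.
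\end{mainthm}

The proof places a large number of unknotted rings around the bands of a fixed ribbon link. Each ring contributes a factor that vanishes at $\zeta$. However, two rings around overlapping sets of bands do not commute, and the change of basis between their eigenvectors has a pole that cancels both zeros. The pole is present precisely when $\zeta^{4d_\alpha}\neq1$, which is why the Jones polynomial escapes.

We record two consequences. The first determines at which zeros of the quantum dimension the colored Jones polynomials have a growing order of vanishing.

\begin{corollary}\label{CorColored}
Let $V$ be the $d$-dimensional irreducible representation of $\fsl_2$ and let $\zeta$ be a zero of $\dim_qV$. The least order of vanishing of $J_V(L)$ at $\zeta$ among $n$-component ribbon links is at least $n$ if $\zeta=\pm i$, and is bounded independently of $n$ otherwise.
\end{corollary}

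The second shows that a mirror symmetry does not restore the divisibility of the HOMFLYPT polynomial.

\begin{corollary}\label{CorSym}
There is a $4$-component symmetric union $L$, with no crossings on the axis, such that $\nul P(L)=1$.
\end{corollary}

\subsection*{Organization}
Section \ref{S2} fixes the notation and lists the standard facts about quantum invariants that we use. Section \ref{S3} contains the proofs of Theorem \ref{ThmA} and Corollary \ref{CorSym}. Section \ref{S4}, which is independent of Section \ref{S3}, contains the proofs of Theorem \ref{ThmC}, Theorem \ref{ThmB} and Corollary \ref{CorColored}.

\section{Definitions and the set up}\label{S2}
\subsection{Ribbon links and piercings}
All of our links are built from disjoint embedded disks in $S^3$ and disjoint bands attached to their boundaries. A band is allowed to pass through the interior of a disk, meeting it in an arc that runs across the band. We call such a passage a \textit{piercing}. If every component of the abstract surface formed by the disks and bands is a disk, then its boundary is a \textit{ribbon link}. We orient the link as the boundary of the surface, so the two edges of a band run in opposite directions. The framing given by the surface is the $0$-framing.

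To \textit{undo} a piercing is to push the band across the boundary of the disk, so that it passes beside the disk at that place. In a diagram, this changes the two crossings between the edges of the band and one arc of the boundary of the disk. Undoing a piercing turns a $0$-framed ribbon link into a $0$-framed ribbon link with the same number of components.

\subsection{Quantum invariants}
Let $(\ ,\ )$ be the invariant form on $\g$ for which short roots have squared length $2$. Thus $d_\alpha=(\alpha,\alpha)/2$ and $\alpha^\vee=\alpha/d_\alpha$. Let $Q$ be the root lattice, $\theta$ the highest root, $\rho$ the half sum of the positive roots, and $s_\alpha$ the reflection in $\alpha$. Note that $2\rho\in Q$, and that $(\nu,\mu)\in\Z$ for every weight $\nu$ and every $\mu\in Q$. Let $\{x_a\}$ and $\{x^a\}$ be dual bases of $\g$ and put $\Omega=\sum_ax_a\otimes x^a$.

We work with finite dimensional $U_q(\g)$-modules of type 1 over $\K=\C(v)$, where $q=v^D$ and $D$ is an integer that clears the denominators of the form on the weight lattice. We write $V_\mu$ for the irreducible module with highest weight $\mu$, both for $\g$ and for $U_q(\g)$. Fix $V=V_\lambda$ with $\lambda\neq0$, and let $m_\nu$ be the multiplicity of the weight $\nu$ in $V$. The Reshetikhin--Turaev functor assigns a module map $J_V(T)$ to a framed oriented tangle $T$ colored by $V$, and assigns to the closure of $T$ the quantum trace $\tr_qJ_V(T)$. The value on a link is a Laurent polynomial in $v$, and divisibility is meant in $\C[v^{\pm1}]$. A band carries the module $A=V\otimes V^*$.

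We use the following facts; see \cite{RT90}, \cite{CP94} and \cite{BK01}.
\begin{enumerate}[(Q1)]
\item Modules are completely reducible, and tensor products decompose as they do for $\g$. If $Y=\bigoplus_\kappa V_\kappa\otimes Z_\kappa$ and $f=\bigoplus_\kappa 1\otimes f_\kappa$ is a module endomorphism, then $\tr_qf=\sum_\kappa\dim_qV_\kappa\cdot\tr f_\kappa$. Moreover,
\begin{equation}\label{Weyl}
\dim_qV_\kappa=\prod_{\beta>0}\frac{q^{(\kappa+\rho,\beta)}-q^{-(\kappa+\rho,\beta)}}{q^{(\rho,\beta)}-q^{-(\rho,\beta)}}.
\end{equation}
\item A \textit{ring}, that is, a $0$-framed unknot colored by $V$, placed around parallel strands that carry a module $Y$ defines an endomorphism of $Y$ which is natural in $Y$. With the appropriate orientation of the ring, it acts on $V_\mu$ by the scalar
\begin{equation}\label{ring}
r(\mu)=\sum_\nu m_\nu\, q^{2(\nu,\mu+\rho)}.
\end{equation}
In particular, $r(0)=\dim_qV$.
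\item Put $q=e^h$. The modules, the maps assigned to tangles and the projections onto isotypic components are then defined over $\C[[h]]$. Modulo $h$ they become their classical counterparts: the braiding becomes the flip of the factors, and $\tr_q$ becomes the trace. The square of the braiding is $1+2h\Omega+O(h^2)$.
\end{enumerate}
For $\g=\fsl_N$ and $V=\C^N$ the form is $(x,y)=\tr_V(xy)$, and $J_V(L)=[N]\,V_N(L)$ whenever all linking numbers of $L$ vanish. Here $[N]=(q^N-q^{-N})/(q-q^{-1})$.

The following is the usual computation of the weight system of a quantum invariant \cite{BN95}, in the form in which we need it.

\begin{lemma}\label{LemPierce}
Let $T$ be a framed tangle with $m$ marked piercings, and for $S\subset\{1,\dots,m\}$ let $T_S$ be obtained by undoing the piercings in $S$. Then
\[
\sum_S(-1)^{|S|}J_V(T_S)=\pm(2h)^m\,w+O(h^{m+1}),
\]
where $w$ is the classical evaluation of $T$ in which, at each marked piercing, we let $x_a$ act on the band and $x^a$ on the boundary of the disk, and sum over $a$.
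\end{lemma}

\begin{proof}
The two versions of a piercing differ by the square of the braiding, or its inverse, between the band and an arc of the boundary of the disk. By (Q3) their difference is $\pm2h\Omega+O(h^2)$. The alternating sum is obtained by inserting this difference at all $m$ places, so its leading term is found by evaluating the rest of the diagram at $h=0$.
\end{proof}

In the classical evaluation we identify $A$ with $\End(V)$, on which $x\in\g$ acts by $\ad x$. Suppose that a band ends on a disk, that no other band is attached to this disk, and that $x$ is inserted on its boundary. According to the direction in which we read the band, this end is the vector $x\in\End(V)$ or the functional $\tr_V(x\,\cdot\,)$. This holds up to a sign that does not depend on $x$.

\section{The case where $V$ is the vector representation of $\fsl_N$}\label{S3}
In Subsection \ref{S3.1} we construct the links and compute the first term in which their invariants differ from those of the unlink. In Subsection \ref{S3.2} we deduce Theorem \ref{ThmA} and Corollary \ref{CorSym}. Throughout this section $\g=\fsl_N$, $V=\C^N$ and $N\geq3$.

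\subsection{Wheel links}\label{S3.1}
The construction below is the link version of a well known way to realize wheels by ribbon presentations; compare \cite{Ng98} and \cite{HKS99}.

\begin{definition}
Let $c:\Z/m\to\{1,\dots,n\}$ be a surjection. Take disjoint disks $D_1,\dots,D_n$ and $E_i$, $i\in\Z/m$. For each $i$, join $D_{c(i)}$ to $E_i$ by a band $b_i$ that pierces $E_{i+1}$ once and pierces no other disk. The boundary of the resulting surface is an $n$-component ribbon link, which we call a wheel link with word $c(1)\cdots c(m)$.
\end{definition}

\begin{lemma}\label{LemWheel}
If $L$ is a wheel link as above, then $J_V(L)-[N]^n=\pm(2h)^mW+O(h^{m+1})$, where
\[
W=\sum_{e_1,\dots,e_m}\tr_\g\big(\ad x_{e_m}\cdots\ad x_{e_1}\big)\prod_{j=1}^n\tr_V\Big(\prod_{c(i)=j}x^{e_i}\Big),
\]
and the inner product is taken in the cyclic order of the bands along $\partial D_j$.
\end{lemma}

\begin{proof}
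Suppose that the piercing of $E_i$ is undone. Then $b_i\cup E_i$ can be retracted onto $D_{c(i)}$. After this $E_{i+1}$ is no longer pierced, so $b_{i+1}\cup E_{i+1}$ can be retracted, and so on around the cycle. Hence $L_S$ is the unlink whenever $S\neq\emptyset$, and the alternating sum in Lemma \ref{LemPierce} is $J_V(L)-[N]^n$.

In the classical evaluation, $x^{a_{i-1}}$ is inserted on $\partial E_i$ and $x_{a_i}$ acts on $b_i$. Up to sign, the effect is to insert on $\partial D_{c(i)}$ the element
\[
[x_{a_i},x^{a_{i-1}}]=-\sum_{e}\big(x_{a_i},(\ad x_e)\,x^{a_{i-1}}\big)\,x^e .
\]
Summing over $a_1,\dots,a_m$ multiplies the matrices $\ad x_e$ around the cycle, which gives $\pm W$.
\end{proof}

For a closed trivalent graph $\Gamma$, place the tensor $(x,[y,z])$ at each vertex and contract along the edges. The result is a number $w(\Gamma)$, well defined up to sign. Let $\Gamma_n$ be the graph with vertex set $\Z/2n$ in which $i$ is joined to $i\pm1$ and to $i+n$.

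\begin{lemma}\label{LemMobius}
For even $n\geq2$ we have $\pm w(\Gamma_n)=M_n$, where
\[
M_n=(2N)^n+2^{n-1}N^2(N^2-3).
\]
In particular, $M_4=24N^2(N^2-1)$.
\end{lemma}

\begin{proof}
Reading along the cycle $\Z/2n$, we find
\[
\pm w(\Gamma_n)=\sum_{e_1,\dots,e_n}\tr_\g\big(\ad x_{e_1}\cdots\ad x_{e_n}\ad x^{e_1}\cdots\ad x^{e_n}\big)=\tr_{\g\otimes\g}(\Omega^n\sigma),
\]
where $\sigma$ is the flip. The Casimir element acts on $\g$ by $2N$, so $\Omega$ acts by $C/2-2N$ on a summand of $\g\otimes\g$ with Casimir eigenvalue $C$. We have the standard decompositions
\[
S^2\g=\C\oplus\g\oplus Y_+\oplus Y_-,\qquad \Lambda^2\g=\g\oplus X .
\]
Here $Y_\pm$ has dimension $N^2(N\mp1)(N\pm3)/4$ and Casimir eigenvalue $4(N\pm1)$, and $X$ has Casimir eigenvalue $4N$. So $\Omega$ acts by $-2N$, $-N$, $\pm2$ and $0$ on $\C$, $\g$, $Y_\pm$ and $X$, respectively. The two copies of $\g$ cancel in the trace, and we are left with $(2N)^n+2^n(\dim Y_++\dim Y_-)=M_n$.
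\end{proof}

For even $n\geq4$ let $L_n$ be a wheel link with word $12\cdots n\,12\cdots n$. Let $L_3$ be a wheel link with word $1323132$.

\begin{proposition}\label{PropLeading}
For even $n\geq4$,
\[
J_V(L_n)-[N]^n=\pm(2h)^{2n}M_n+O(h^{2n+1}),
\]
and
\[
J_V(L_3)-[N]^3=\pm(2h)^{7}\,\tfrac12M_4+O(h^{8}).
\]
\end{proposition}

\begin{proof}
Since $\tr_V(xy)=(x,y)$, a disk $D_j$ with two bands joins the corresponding two vertices of the cycle by an edge in the formula of Lemma \ref{LemWheel}. For even $n$ this gives $W=\pm w(\Gamma_n)$.

For $L_3$ there are two possible cyclic orders of the three bands along $\partial D_3$. Call the two values of $W$ that they give $W_+$ and $W_-$. The automorphism $x\mapsto-x^T$ of $\g$ preserves the form and the trace over $\g$, and it sends $\tr_V(xyz)$ to $-\tr_V(xzy)$. Hence $W_+=-W_-$. Also $\tr_V(xyz)-\tr_V(xzy)=(x,[y,z])$, so $W_+-W_-=\pm w(\Gamma)$. Here $\Gamma$ consists of a cycle $p_1\cdots p_7$, the edges $p_1p_5$ and $p_3p_7$, and a vertex $p_0$ joined to $p_2$, $p_4$ and $p_6$. Sending $p_0,p_1,\dots,p_7$ to $0,2,1,5,4,3,7,6$ is an isomorphism from $\Gamma$ to $\Gamma_4$. Thus $W_+$ and $W_-$ are $\pm M_4/2$.
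\end{proof}

\subsection{Divisibility}\label{S3.2}

\begin{proof}[Proof of Theorem \ref{ThmA}]
\textit{i.} Suppose that $V_N(O^4)=[N]^3$ divides $V_N(L_4)$, and let $F$ be the quotient. It has integer coefficients because $[N]$ is monic. The skein relation shows that $V_N$ of an $n$-component link lies in $q^{(N-1)(n-1)}\Z[q^{\pm2}]$, so $F\in\Z[q^{\pm2}]$. By Proposition \ref{PropLeading},
\[
F-1=\pm(2h)^8\,\frac{M_4}{N^4}+O(h^9).
\]
Hence $F-1=(q^2-1)^8F_1$ with $F_1\in\Z[q^{\pm2}]$. As $q^2-1=2h+O(h^2)$, we obtain
\[
\pm F_1(1)=\frac{M_4}{N^4}=\frac{24(N^2-1)}{N^2}.
\]
This is an integer only if $N^2$ divides $24$, which is impossible for $N\geq3$.

\textit{ii.} Regard $N$ as a variable. The substitution $q=e^h$, $\ell=e^{Nh}$ maps $\Z[q^{\pm1},\ell^{\pm1},U]$ into $\mathbb{Q}[N][[h]]$, and it sends $U$ to a multiple of $N$. Let $L$ have $n\geq3$ components and suppose that $\nul P(L)\geq2$. Then $U^3$ divides $UP(L)-U^n$, so every coefficient of this power series in $h$ is divisible by $N^3$. For $L=L_n$, Proposition \ref{PropLeading} gives one of these coefficients at all integers $N\geq3$. As a polynomial in $N$, it is therefore a nonzero constant multiple of $M_n$ if $n$ is even, and of $M_4$ if $n=3$. Neither is divisible by $N^3$, so $\nul P(L_n)\leq1$. Equality holds because the Alexander polynomial of $L_n$ vanishes.

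For the same reason, $P(O^n)$ divides the HOMFLYPT polynomial of every $n$-component ribbon link when $n\leq2$. For $n\geq3$, the split union of $L_3$ and $O^{n-3}$ has nullity $n-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorSym}]
Place $L_4$ on one side of a plane and extend each disk $D_j$ to the plane by a thin strip that misses the rest of the surface. The union of this surface with its mirror image bounds a $4$-component symmetric union $L$ with no crossings on the axis. It has eight piercings on each side. If some piercing on one side is undone, then all the bands on that side can be retracted, as in the proof of Lemma \ref{LemWheel}. Applying Lemma \ref{LemPierce} to all sixteen piercings thus gives
\[
J_V(L)-J_V(L_4)-J_V(-L_4)+[N]^4=O(h^{16}),
\]
where $-L_4$ is the reversed mirror image of $L_4$. Now $J_V(-L_4)$ is obtained from $J_V(L_4)$ by replacing $h$ with $-h$. Hence $J_V(L)-[N]^4=\pm2(2h)^8M_4+O(h^9)$, and we conclude as in part \textit{ii} above.
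\end{proof}

\section{The case where $V$ is arbitrary}\label{S4}
The argument of Section \ref{S3} takes place at $q=1$, so it can only see the prime factors of $\dim V$. We now work at the zero of $\dim_qV$ itself. Until the end of the proof of Theorem \ref{ThmC}, we assume that $\dim_qV$ has a simple zero at $\zeta$ and that $\zeta^{4d_\alpha}\neq1$ for all roots $\alpha$.

By (\ref{Weyl}), $\zeta$ is a root of unity. Let $M$ be the order of $\zeta^2$, and note that $M\geq3$. Choose $v_0$ with $v_0^D=\zeta$ and use the local coordinate $s$ given by $v=v_0e^{s/D}$, so that $q=\zeta e^s$. Let $\ord$ denote the order of vanishing at $s=0$. It is a valuation on $\K$, and we extend it to an algebraic closure $\overline{\K}$.

For three modules $Y_1,Y_2,Y_3$, let $R_{12}$ be the endomorphism of $Y_1\otimes Y_2\otimes Y_3$ given by a ring around the first two factors, and let $R_{23}$ be given by a ring around the last two. The rings lie at different heights, so they bound disjoint horizontal disks. Put
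\[
\Psi=R_{12}R_{23}.
\]
By (Q2), $\Psi$ is natural in each $Y_i$.

The proof has three steps. In Subsection \ref{S4.1} we find modules on which $\Psi$ has an eigenvalue that does not vanish at $\zeta$. In Subsection \ref{S4.2} we find ribbon knots in the solid torus that can stand in for a closed strand colored by the adjoint representation. In Subsection \ref{S4.3} we insert $\Psi^j$ into parallel copies of these knots and show that the eigenvalue is visible in the invariants of the resulting ribbon links.

\subsection{Two rings around three strands}\label{S4.1}

\begin{proposition}\label{PropEigen}
Let $\mu_1=(2M-2)\rho$ and $\mu_2=2\rho$. Then $\Psi$ has an eigenvalue $y\in\overline{\K}$ on $V_{\mu_1}\otimes V_{\mu_2}\otimes V_{\mu_1}$ with $\ord y\leq0$.
\end{proposition}

Put $\mu=\mu_1+\mu_2=2M\rho\in MQ$. We first compare two eigenvalues of a single ring.

\begin{lemma}\label{LemRing}
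There is a simple root $\alpha$ such that $\ord r(\mu)\geq1$ and $\ord\big(r(\mu)-r(\mu-\alpha)\big)=1$.
\end{lemma}

\begin{proof}
Use (\ref{ring}) to define $r(\eta)$ for all $\eta\in Q$. If $\eta\in MQ$, then $\zeta^{2(\nu,\eta)}=1$ for every weight $\nu$. Since $r(0)$ vanishes at $\zeta$, we get
\[
r(\eta)=\sum_\nu m_\nu\,\zeta^{2(\nu,\rho)}e^{2s(\nu,\eta+\rho)}=s\,f(\eta+\rho)+O(s^2),
\]
where $f$ is the linear function $f(x)=2\sum_\nu m_\nu\,\zeta^{2(\nu,\rho)}(\nu,x)$. In particular $\ord r(\mu)\geq1$. The zero of $r(0)$ is simple, so $f(\rho)\neq0$. Hence there is a simple root $\alpha$ with $f(\alpha)\neq0$.

The multiplicities $m_\nu$ are invariant under the Weyl group, and $s_\alpha(\mu-\alpha+\rho)=s_\alpha\mu+\rho$. Therefore $r(\mu-\alpha)=r(s_\alpha\mu)$. As $s_\alpha\mu=\mu-2M\alpha$ also lies in $MQ$, we find
\[
r(\mu)-r(\mu-\alpha)=2Mf(\alpha)\,s+O(s^2).\qedhere
\]
\end{proof}

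Fix this $\alpha$. For the rest of this subsection put $p=q^{d_\alpha}$ and $[j]=(p^j-p^{-j})/(p-p^{-1})$, and let
\[
a=(\mu_1,\alpha^\vee)=2M-2,\qquad b=(\mu_2,\alpha^\vee)=2 .
\]
Let $H$ be the space of highest weight vectors of weight $2\mu_1+\mu_2-\alpha$ in $V_{\mu_1}\otimes V_{\mu_2}\otimes V_{\mu_1}$. Module maps preserve $H$.

\begin{lemma}\label{LemTrace}
The space $H$ is $2$-dimensional. If $\Delta=r(\mu)-r(\mu-\alpha)$, then
\[
\tr(\Psi|_H)=2r(\mu)^2-2r(\mu)\Delta+\Delta^2\,\frac{[a]^2}{[a+b]^2}.
\]
\end{lemma}

\begin{proof}
Let $E,F,K$ be the generators of $U_q(\g)$ belonging to $\alpha$. We use the coproduct $E\mapsto E\otimes1+K\otimes E$, $F\mapsto F\otimes K^{-1}+1\otimes F$. Let $u$ be the tensor product of the three highest weight vectors, and let $w_i$ be obtained from $u$ by applying $F$ to the $i$-th factor. The $w_i$ form a basis of the weight space that contains $H$, and they are killed by the raising operators of the other simple roots. We have
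\[
Ew_1=[a]\,u,\qquad Ew_2=p^a[b]\,u,\qquad Ew_3=p^{a+b}[a]\,u .
\]
So $H$ has the basis
\[
z_{12}=p^a[b]\,w_1-[a]\,w_2,\qquad z_{23}=p^b[a]\,w_2-[b]\,w_3 .
\]

In the first two factors, $z_{12}$ is a highest weight vector of weight $\mu-\alpha$, while $u_{12}=p^{-b}w_1+w_2$ and $w_3$ lie in the summand $V_\mu$. By (Q2), on this weight space $R_{12}=r(\mu)-\Delta P_{12}$, where $P_{12}$ is the projection that fixes $z_{12}$ and kills $u_{12}$ and $w_3$. In the same way $R_{23}=r(\mu)-\Delta P_{23}$, where $P_{23}$ fixes $z_{23}$ and kills $u_{23}=p^{-a}w_2+w_3$ and $w_1$. From $[a+b]=p^{-b}[a]+p^a[b]=p^b[a]+p^{-a}[b]$ we obtain
\[
z_{12}=p^{a+b}[b]\,u_{12}-p^b[a+b]\,w_2,\qquad z_{23}=-[b]\,u_{23}+[a+b]\,w_2 .
\]
These equations determine $P_{12}w_2$ and $P_{23}w_2$, and they give
\[
P_{12}z_{23}=-\frac{[a]}{[a+b]}\,z_{12},\qquad P_{23}z_{12}=-\frac{[a]}{[a+b]}\,z_{23}.
\]
Thus on $H$ we have $\tr P_{12}=\tr P_{23}=1$ and $\tr(P_{12}P_{23})=[a]^2/[a+b]^2$, and the formula follows.
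\end{proof}

\begin{proof}[Proof of Proposition \ref{PropEigen}]
We have
\[
\frac{[a]}{[a+b]}=\frac{p^{2M-2}-p^{2-2M}}{p^{2M}-p^{-2M}} .
\]
The denominator has a simple zero at $\zeta$. The numerator takes the value $\zeta^{-2d_\alpha}-\zeta^{2d_\alpha}$, which is nonzero because $\zeta^{4d_\alpha}\neq1$. By Lemma \ref{LemRing}, the last term in Lemma \ref{LemTrace} has order $0$ and the other two terms have order at least $2$. So $\ord\tr(\Psi|_H)=0$, and one of the two eigenvalues of $\Psi|_H$ has order at most $0$.
\end{proof}

\subsection{Ribbon knots in the solid torus}\label{S4.2}
Take two disjoint disks $E^+$ and $E^-$ in the interior of the cylinder $D^2\times[0,1]$. Let one band come down from the top of the cylinder, pierce $E^-$ and end on $E^+$. Let a second band come up from the bottom, pierce $E^+$ and end on $E^-$. The edges of this surface form a $2$-string tangle $T$, which we orient so that $J_V(T)\in\End(A)$. When the top of the cylinder is glued to the bottom, the two bands become a single band joining $E^+$ to $E^-$. So $T$ closes up to a knot which bounds a ribbon disk inside the solid torus. The same holds for the four tangles $T_S$, $S\subset\{1,2\}$, obtained by undoing some of the two piercings.

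Put
\[
\tau=\sum_S(-1)^{|S|}J_V(T_S).
\]
Write $A=\bigoplus_\kappa V_\kappa\otimes Z_\kappa$ and $\tau=\bigoplus_\kappa1\otimes\tau_\kappa$, and let $c_\kappa=\tr\tau_\kappa\in\K$. The next lemma says that, to leading order at $q=1$, this combination of knots is a closed strand colored by the adjoint representation $V_\theta$.

\begin{lemma}\label{LemPattern}
We have $c_\theta=ch^2+O(h^3)$ with $c\neq0$, and $c_\kappa=O(h^3)$ for $\kappa\neq\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{LemPierce}, $\tau=\pm4h^2w+O(h^3)$, where $w$ is the endomorphism of the classical module $\End(V)$ given by
\[
w(\varphi)=\sum_{a,b}\tr_V\big(x^b[x_a,\varphi]\big)\,[x_b,x^a].
\]
Let $\Pi_\kappa$ be the projection of $A$ onto the isotypic component of $V_\kappa$. By (Q1) and (Q3),
\[
c_\kappa\dim_qV_\kappa=\tr_q(\Pi_\kappa\tau)=\pm4h^2\tr(\Pi_\kappa w)+O(h^3).
\]
The image of $w$ lies in $\g\subset\End(V)$. So $\Pi_\kappa w=0$ for $\kappa\neq\theta$, and $\Pi_\theta w=w$. Since $V$ is nontrivial, $\tr_V(xy)=I\,(x,y)$ for a constant $I>0$. If $C_\g>0$ is the Casimir eigenvalue of the adjoint representation, then
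\[
\tr w=I\sum_{a,b}\big(x^b,[x_a,[x_b,x^a]]\big)=-I\,C_\g\dim\g\neq0 .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{ThmC} and \ref{ThmB}}\label{S4.3}

\begin{proof}[Proof of Theorem \ref{ThmC}]
The weights $\mu_1$ and $\mu_2$ of Proposition \ref{PropEigen} lie in $Q$. The adjoint representation is a faithful self-dual representation of the adjoint group, so every irreducible representation with highest weight in $Q$ occurs in one of its tensor powers. Choose $k_1,k_2\geq1$ such that $V_{\mu_i}$ occurs in $V_\theta^{\otimes k_i}$, and put $k=2k_1+k_2$. For any tensor product of $k$ modules, we define $\Psi$ by dividing the factors into three consecutive groups of $k_1$, $k_2$ and $k_1$. By naturality, the eigenvalue $y$ of Proposition \ref{PropEigen} is an eigenvalue of $\Psi$ on $V_\theta^{\otimes k}$.

\medskip
\noindent\textbf{The links.} Let $j\geq0$ and $S_1,\dots,S_k\subset\{1,2\}$. Take $k$ vertical bands and surround them by the $2j$ rings that represent $\Psi^j$. Above these, place the tangles $T_{S_1},\dots,T_{S_k}$ side by side, one on each band, and take the closure. The result is a link with $k+2j$ components. The first $k$ components bound ribbon disks in $k$ disjoint solid tori. The rings bound disjoint horizontal disks, which meet these ribbon disks only where the bands pierce them. So the link is ribbon. Its invariant is
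\[
\tr_q\big((J_V(T_{S_1})\otimes\cdots\otimes J_V(T_{S_k}))\,\Psi^j\big).
\]
It follows that
\[
B_j=\tr_q\big(\tau^{\otimes k}\,\Psi^j\big)
\]
is a signed sum of the invariants of $4^k$ ribbon links with $k+2j$ components. At least one of them vanishes at $\zeta$ to order at most $\ord B_j$.

\medskip
\noindent\textbf{The eigenvalue $y$ occurs in $B_j$.} For a $k$-tuple $\boldsymbol\kappa=(\kappa_1,\dots,\kappa_k)$ of highest weights that occur in $A$, put $Y_{\boldsymbol\kappa}=V_{\kappa_1}\otimes\cdots\otimes V_{\kappa_k}$. Since $\Psi$ is natural in each factor,
\[
B_j=\sum_{\boldsymbol\kappa}c_{\kappa_1}\cdots c_{\kappa_k}\,\tr_q\big(\Psi^j|_{Y_{\boldsymbol\kappa}}\big).
\]
Let $y_1=y,y_2,\dots,y_t\in\overline\K$ be the distinct eigenvalues of $\Psi$ on $A^{\otimes k}$. By (Q1),
\[
\tr_q\big(\Psi^j|_{Y_{\boldsymbol\kappa}}\big)=\sum_{i=1}^t\delta_i(\boldsymbol\kappa)\,y_i^j ,
\]
where $\delta_i(\boldsymbol\kappa)$ is the quantum dimension of the generalized eigenspace of $y_i$ in $Y_{\boldsymbol\kappa}$. This is a sum of quantum dimensions of irreducible modules. Hence it is regular at $h=0$, and its value there is a positive integer whenever $y_i$ occurs on $Y_{\boldsymbol\kappa}$. So
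\[
B_j=\sum_{i=1}^tn_i\,y_i^j,\qquad n_i=\sum_{\boldsymbol\kappa}c_{\kappa_1}\cdots c_{\kappa_k}\,\delta_i(\boldsymbol\kappa)\in\K ,
\]
and the $n_i$ do not depend on $j$. By Lemma \ref{LemPattern}, only $\boldsymbol\kappa=(\theta,\dots,\theta)$ contributes to $n_1$ in order $h^{2k}$. Its contribution is $c^k$ times a positive integer. Therefore $n_1\neq0$.

\medskip
\noindent\textbf{The bound.} Let $G(x)=\prod_{i=2}^t(x-y_i)=\sum_{l=0}^{t-1}g_lx^l$. Then for every $j\geq0$,
\[
\sum_{l=0}^{t-1}g_l\,B_{j+l}=n_1\,G(y)\,y^j .
\]
Here $n_1G(y)\neq0$ and $\ord y\leq0$, so the right hand side has order at most $\ord(n_1G(y))$. Thus
\[
\min_{0\leq l<t}\ord B_{j+l}\ \leq\ C_0:=\ord\big(n_1G(y)\big)-\min_l\ord g_l
\]
for all $j\geq0$.

Now let $n\geq k+2(t-1)$, and take the largest $j$ with $k+2(j+t-1)\leq n$. For some $l$ with $0\leq l<t$ there is a ribbon link with $k+2(j+l)$ components whose invariant has order at most $C_0$. Adding fewer than $2t$ split unknots, each of which raises the order by one, we obtain an $n$-component ribbon link whose invariant has order at most $C_0+2t$. For the finitely many smaller $n$ we take the unlink.
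\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
If $\g=\fsl_2$ and $\dim V=2$, then the divisibility is Theorem \ref{ThmEis}. Suppose we are in any other case, and put
\[
M=(\lambda+\rho,\theta),\qquad\zeta=e^{\pi i/M}.
\]
For an integer $j$, the function $q^j-q^{-j}$ vanishes at $\zeta$ if and only if $M$ divides $j$, and the zero is then simple. If $\beta\neq\theta$ is a positive root, then $\theta-\beta$ is a nonzero sum of simple roots, so $0<(\lambda+\rho,\beta)<M$. Also $0<(\rho,\beta)\leq(\rho,\theta)<M$ for every positive root $\beta$, because $\lambda\neq0$. By (\ref{Weyl}), $\dim_qV$ has a simple zero at $\zeta$.

Next, $M=d_\theta\,(\lambda+\rho,\theta^\vee)$. The coroot $\theta^\vee$ involves every simple coroot. Hence $(\lambda,\theta^\vee)\geq1$, and $(\rho,\theta^\vee)\geq1$ with equality only for $\g=\fsl_2$. So $(\lambda+\rho,\theta^\vee)=2$ only for the $2$-dimensional representation of $\fsl_2$, which we have excluded. Therefore $M\geq3d_\theta>2d_\alpha$, and $\zeta^{4d_\alpha}\neq1$, for every root $\alpha$.

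Theorem \ref{ThmC} now applies. For $n>C$ it gives an $n$-component ribbon link $L$ such that $J_V(L)$ vanishes at $\zeta$ to order less than $n$, while $J_V(O^n)$ vanishes there to order $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorColored}]
Here $\dim_qV=(q^d-q^{-d})/(q-q^{-1})$. Its zeros are simple and different from $\pm1$. If $\zeta\neq\pm i$, then $\zeta^4\neq1$ and Theorem \ref{ThmC} applies. If $\zeta=\pm i$, then $d$ is even. In the representation ring, $V$ is then an integer combination of odd tensor powers of $\C^2$. So $J_V(L)$ is an integer combination of the invariants $J_{\C^2}(L')$, where $L'$ replaces each component of $L$ by at least one $0$-framed parallel copy. If $L$ is a ribbon link with $n$ components, then each $L'$ is a ribbon link with at least $n$ components, and the claim follows from Theorem \ref{ThmEis}.
\end{proof}

\begin{remark}
For the Jones polynomial we have $\zeta=i$ and $M=2$. The numerator in the proof of Proposition \ref{PropEigen} then vanishes and the pole disappears, as Theorem \ref{ThmEis} says it must.
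\end{remark}

Theorem \ref{ThmC} uses only simple zeros of the quantum dimension, which is enough for Theorem \ref{ThmB} and covers all zeros when $\g=\fsl_2$. It does not decide what happens at a multiple zero, and so we ask the following.

\begin{question}
Suppose that the least order of vanishing of $J_V(L)$ at $\zeta$ among $n$-component ribbon links tends to infinity with $n$. Must $\zeta^{4d_\alpha}=1$ for some root $\alpha$?
\end{question}

\end{document}
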